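\documentclass[11pt]{article}

\usepackage{amsmath, amssymb, latexsym}

\newtheorem{thm}{\bf Theorem}[section]
\newtheorem{lem}[thm]{\bf Lemma}
\newtheorem{prop}[thm]{\bf Proposition}
\newtheorem{cor}[thm]{\bf Corollary}
\newtheorem{deff}[thm]{\bf Definition}
\newtheorem{remark}[thm]{\bf Remark}

\newcommand{\eop}{\hspace*{\fill}$\Box$\par\medskip}
\newcommand{\ooo}{\omega^{\omega^\omega}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fr}{\mathsf{Fr}}
\newcommand{\val}{\mathsf{val}}
\renewcommand{\L}{\mathcal{L}}
\newcommand{\zos}{\{0,1\}^*}
\newcommand{\boo}{\mathbf{1}}

\title{The Rank of Algebraic Linear Orderings:\\ A Counting Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A linear ordering is algebraic when it is defined by a first-order recursion
scheme built from the sum operation and the constant $\boo$. Bloom and \'Esik
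proved that every scattered algebraic linear ordering has Hausdorff rank less
than $\omega^\omega$. We give a short proof that works on the scheme itself
and uses no grammars, automata or periodicity of words. A scheme determines
finitely many basic orderings. For a slight variant of the rank, every
ordinal $\omega^n$ up to the rank of the ordering defined is the rank of one
of them, so only finitely many $n$ can occur. The same idea yields the known
bound $\omega^h+1$ for a nonterminal of height $h$ in a scattered grammar.
\end{abstract}

\section{Introduction}

A few fixed point equations can describe a rather long linear ordering.
The initial solution of
\begin{eqnarray*}
X &=& X + \boo
\end{eqnarray*}
is the ordering $\omega^*$ of the negative integers, of Hausdorff rank $1$.
Parameters make infinite ranks possible. In the system
\begin{eqnarray*}
F &=& G(\boo)\\
G(x) &=& x + G(H(x))\\
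H(x) &=& H(x) + x
\end{eqnarray*}
the unknown $F$ denotes $\boo+\omega^*+(\omega^*)^2+\cdots$, of rank
$\omega$. The orderings defined by finite systems of this kind are called
\textbf{algebraic}. Bloom and \'Esik \cite{BE} proved that a scattered
algebraic linear ordering has rank less than $\omega^\omega$. This extends
their result \cite{BEord} that the algebraic ordinals are those below $\ooo$.
The purpose of this paper is to give a simpler proof.

The proof in \cite{BE} translates the scheme into a prefix grammar. It then
shows that the words generated to the left of a recursive nonterminal are
powers of one primitive word, and it concludes by induction on the height of
nonterminals, with the help of an estimate for the rank of a union.
\'Esik and Iv\'an \cite{EI} extended the theorem to all scattered
context-free languages. Their proof has the same plan: it combines estimates
for union and concatenation with a characterization of scattered grammars by
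primitive words, due to \'Esik \cite{Esik}. Carayol and \'Esik \cite{CE}
deduced from \cite{EI} a bound for orderings that need not be scattered.
Braud and Carayol \cite{BC} obtained bounds at every level of the pushdown
hierarchy.

Our proof needs no translation, no estimate for unions and no analysis of
recursive calls. It rests on two observations about a variant $\rho$ of the
rank.
\begin{itemize}
\item If the frontier of a binary tree is scattered, every nonzero ordinal up
to its $\rho$-rank is the $\rho$-rank of the frontier of a subtree.
\item A substitution cannot produce the $\rho$-rank $\omega^n$ unless one of
its ingredients already has that $\rho$-rank.
\end{itemize}
All subtrees of an algebraic tree are built by substitution from the same
finitely many trees, so the pigeonhole principle finishes the argument.

The idea of counting indecomposable ordinals against a finite stock of
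building blocks is due to Delhomm\'e \cite{Del}, who used it for automatic and
tree-automatic ordinals. Khoussainov, Rubin and Stephan \cite{KRS} and
Huschenbett \cite{Hus} applied it to the intervals of automatic and
tree-automatic linear orderings, and $\rho$ is the $\mathrm{VD}_*$-rank of
those papers. The first observation is a Cantor--Bendixson argument, close to
the markings of trees in \cite{EI}. What is added here is that Delhomm\'e's
count applies directly to recursion schemes, where the decomposition can be
read off the equations and indecomposability is an elementary fact about sums.

Section~\ref{sec-orderings} contains what we need about sums, and
Section~\ref{sec-languages} proves the first observation.
Section~\ref{sec-schemes} recalls recursion schemes and proves the second.
The theorem and its consequence for ordinals follow in
Section~\ref{sec-completing}. Section~\ref{sec-grammars} is a supplement, not
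used in the proof of the theorem. It recovers the bounds for grammars of
\cite{BE,EI} by the same method. Section~\ref{sec-conclusion} ends with a
question.

\section{Linear Orderings}
\label{sec-orderings}

All linear orderings are countable. An ordering is \textbf{dense} if it has
at least two points and a third between any two. It is \textbf{scattered} if
none of its suborderings is dense. The \textbf{sum} $\sum_{x\in I}Q_x$
results from the ordering $I$ by replacing each point $x$ with a copy of
$Q_x$.

Let $V_0$ consist of the orderings with at most one point. For $\alpha>0$,
let $V_\alpha$ consist of the orderings isomorphic to a sum
$\sum_{n\in\Z}P_n$ with every $P_n$ in $\bigcup_{\beta<\alpha}V_\beta$.
By Hausdorff's theorem \cite[Theorem 5.24]{Ros}, $P$ is scattered iff it lies
in some $V_\alpha$. The least such $\alpha$ is the \textbf{Hausdorff rank}
$r(P)$.

\begin{deff}
For scattered $P$, let $\rho(P)$ be the least $\alpha$ such that $P$ is a
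finite sum of members of $V_\alpha$. For other $P$, let $\rho(P)=\infty$,
a value above all ordinals.
\end{deff}

The classes $V_\alpha$ increase with $\alpha$, and by induction each is
closed under taking suborderings. The definitions therefore give:
\begin{itemize}
\item[(R1)] $\rho(P)=0$ iff $P$ is finite. If $P$ is scattered, then
$\rho(P)\leq r(P)\leq\rho(P)+1$.
\item[(R2)] If $P$ embeds in $Q$, then $\rho(P)\leq\rho(Q)$. For all $P,Q$,
we have $\rho(P+Q)=\max\{\rho(P),\rho(Q)\}$.
\item[(R3)] If $\rho(P_n)<\alpha$ for all $n\in\Z$, then
$\rho(\sum_{n\in\Z}P_n)\leq\alpha$.
\end{itemize}
For (R3), break each $P_n$ into its finitely many summands; the new index set
is again a copy of $\Z$. Since summands may be empty, (R3) also covers sums
over $\omega$ and $\omega^*$.

The following estimate is standard; it appears for $r$ in \cite{BE}.

\begin{lem}
\label{lem-sum}
If $\rho(I)\leq\alpha$ and $\rho(Q_x)\leq\beta$ for all $x\in I$, then
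$\rho(\sum_{x\in I}Q_x)\leq\beta+\alpha$.
\end{lem}

{\sl Proof.\/} We use induction on $\alpha$. By (R2) we may assume
$I\in V_\alpha$, and then the case $\alpha=0$ is trivial. Otherwise
$I=\sum_{n\in\Z}I_n$ with $\rho(I_n)<\alpha$. By induction,
$\rho(\sum_{x\in I_n}Q_x)\leq\beta+\rho(I_n)<\beta+\alpha$ for each $n$.
Now apply (R3). \eop

\begin{cor}
\label{cor-indec}
Let $Q=\sum_{x\in I}Q_x$, where the $Q_x$ are nonempty and fall into finitely
many isomorphism classes. If $\rho(Q)=\omega^n$, where $n\geq 0$, then
$\rho(I)=\omega^n$ or $\rho(Q_x)=\omega^n$ for some $x\in I$.
\end{cor}

{\sl Proof.\/} The orderings $I$ and $Q_x$ embed in $Q$, so $\alpha=\rho(I)$
and $\beta=\max_x\rho(Q_x)$ are at most $\omega^n$. If both were smaller, we
would have $\rho(Q)\leq\beta+\alpha<\omega^n$. \eop

\section{Lexicographic Orderings and Their Quotients}
\label{sec-languages}

A language $L\subseteq\zos$ is regarded as a linear ordering under the
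\textbf{lexicographic order}: a word precedes its proper extensions, and
$u0v$ precedes $u1w$. Two words are \textbf{comparable} if one is a prefix of
the other. The \textbf{quotient} $u^{-1}L=\{v: uv\in L\}$ is isomorphic to
the interval of $L$ formed by the words that begin with $u$.
For an ordinal $\alpha>0$, put
\begin{eqnarray*}
H_\alpha(L) &=& \{u\in\zos : \rho(u^{-1}L)\geq\alpha\}.
\end{eqnarray*}
By (R2), this set is closed under prefixes. When $L$ and $\alpha$ are fixed,
we call its members \textbf{heavy}.

\begin{lem}
\label{lem-path}
If any two words in $H_\alpha(L)$ are comparable, then $\rho(L)\leq\alpha$.
\end{lem}

{\sl Proof.\/} Choose an infinite word $z$ having every heavy word as a
prefix, and let $z_j$ be its prefix of length $j$. Let $L_j$ consist of the
words of $L$ whose longest common prefix with $z$ is $z_j$. Except possibly
for $z_j$ itself, they all begin with the one-letter extension of $z_j$ other
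than $z_{j+1}$, which is not heavy. Hence $\rho(L_j)<\alpha$. Split $L_j$
into the set $A_j$ of words lexicographically before $z$ and the set $B_j$ of
words after $z$. Then
\begin{eqnarray*}
L &=& (A_0+A_1+\cdots)+(\cdots+B_1+B_0),
\end{eqnarray*}
so $\rho(L)\leq\alpha$ by (R2) and (R3). \eop

\begin{prop}
\label{prop-values}
If $L$ is scattered and $0<\alpha\leq\rho(L)$, then $\rho(u^{-1}L)=\alpha$
for some word $u$.
\end{prop}

{\sl Proof.\/} The empty word is heavy. Suppose that every heavy word has two
incomparable heavy extensions. Then every heavy word has three pairwise
incomparable heavy extensions $u_0<u_1<u_2$. Starting from the empty word,
select a word of $L$ that begins with $u_1$, and repeat the procedure from
$u_0$ and from $u_2$. The selected words are ordered like the vertices of the
infinite full binary tree, with each vertex placed between its left and right
subtrees. This ordering is dense, a contradiction.

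Thus there is a heavy word $u$ whose heavy extensions are pairwise
comparable. Lemma~\ref{lem-path}, applied to $u^{-1}L$, gives
$\rho(u^{-1}L)\leq\alpha$. Since $u$ is heavy, equality holds. \eop

\section{Recursion Schemes and Algebraic Trees}
\label{sec-schemes}

A \textbf{recursion scheme} is a system
\begin{eqnarray}
\label{scheme}
F_i(x_1,\ldots,x_{k_i}) &=& t_i, \qquad i=1,\ldots,m,
\end{eqnarray}
in which $k_1=0$ and $t_i$ is a term over $+$, $\boo$, $F_1,\ldots,F_m$ and
$x_1,\ldots,x_{k_i}$. Over the category of linear orderings and order
embeddings, its initial solution is the colimit of the usual approximations:
one starts with every $F_i$ constantly empty and applies the right hand sides
repeatedly. The scheme \textbf{defines} the first component of this solution.
A linear ordering is \textbf{algebraic} if, up to isomorphism, some scheme
defines it.

A \textbf{tree} $T$ is a partial map from $\zos$ to
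$\{+,\boo,x_1,x_2,\ldots\}$ with prefix-closed domain, in which only vertices
labeled $+$ may have successors. The vertices not labeled $+$ are the
\textbf{leaves}. They form a language $\Fr(T)$, the \textbf{frontier} of $T$.
The subtree $T|_u$ rooted at a vertex $u$ has frontier $u^{-1}\Fr(T)$.
We write $T(S_1,\ldots,S_k)$ for the result of replacing every leaf labeled
$x_j$ with the tree $S_j$.

Carried out on trees, starting from the empty tree, the same approximations
converge to the least solution $(T_1,\ldots,T_m)$ of (\ref{scheme}).
A term is \textbf{closed} if it contains no $x_j$. A closed term $t$ denotes a
tree $\val(t)$: the symbols $+$ and $\boo$ stand for themselves, and
\begin{eqnarray*}
\val(F_i(s_1,\ldots,s_{k_i})) &=& T_i(\val(s_1),\ldots,\val(s_{k_i})).
\end{eqnarray*}

The next lemma is well known \cite{Cou,BEmezei}. It amounts to unfolding the
equations.

\begin{lem}
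\label{lem-unfold}
The ordering defined by the scheme is isomorphic to $\Fr(T_1)$. Every subtree
of $T_1$ equals $\val(t)$ for some closed term $t$.
\end{lem}

{\sl Proof.\/} Let $e_0=F_1$, and obtain the closed term $e_{j+1}$ from $e_j$
by expanding each occurrence of an $F_i$ once, according to (\ref{scheme}).
Let $U_j$ be the finite tree left when all subterms of $e_j$ headed by an
$F_i$ are deleted. The $j$th approximation to the first component is the
value of $e_j$ with every $F_i$ constantly empty. Over trees this is $U_j$,
and over orderings it is $\Fr(U_j)$, the connecting maps being inclusions.
Hence $T_1=\bigcup_jU_j$, and the ordering defined is
$\bigcup_j\Fr(U_j)=\Fr(T_1)$.

Since the $T_i$ satisfy the equations, $\val(e_j)=T_1$ for all $j$. A vertex
$u$ of $T_1$ lies in some $U_j$, so it is a position of $e_j$ with only the
symbol $+$ above it. Therefore $T_1|_u=\val(t)$, where $t$ is the subterm of
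$e_j$ at $u$. \eop

\begin{deff}
For $1\leq i\leq m$ and $J\subseteq\{1,\ldots,k_i\}$, the \textbf{basic
ordering} $B_{i,J}$ is the subordering of $\Fr(T_i)$ formed by the leaves
whose label lies in $\{\boo\}\cup\{x_j: j\in J\}$.
\end{deff}

The set $J$ serves to record which arguments of $F_i$ are nonempty.
Basic orderings are not assumed to be scattered.

\begin{prop}
\label{prop-basic}
If $t$ is a closed term and $\rho(\Fr(\val(t)))=\omega^n$, then
$\rho(B_{i,J})=\omega^n$ for some $i$ and $J$.
\end{prop}

{\sl Proof.\/} We use induction on $t$, and write $P_t$ for $\Fr(\val(t))$.
Since $P_t$ is infinite, $t\neq\boo$. If $t=s_1+s_2$, then by (R2) the
induction hypothesis applies to $s_1$ or to $s_2$.

Let $t=F_i(s_1,\ldots,s_{k_i})$, and put $J=\{j: P_{s_j}\neq\emptyset\}$.
Then $P_t$ is a sum over $B_{i,J}$ of nonempty orderings: a leaf labeled
$\boo$ contributes one point, and a leaf labeled $x_j$ contributes $P_{s_j}$.
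By Corollary~\ref{cor-indec}, either $\rho(B_{i,J})=\omega^n$, or
$\rho(P_{s_j})=\omega^n$ for some $j$ and the induction hypothesis applies.
\eop

\section{Completing the Proof}
\label{sec-completing}

\begin{thm}[\cite{BE}]
\label{thm-main}
Every scattered algebraic linear ordering has Hausdorff rank less than
$\omega^\omega$.
\end{thm}

{\sl Proof.\/} Let the scheme (\ref{scheme}) define the scattered ordering
$P$, and let $N=\sum_i2^{k_i}$ be the number of pairs $(i,J)$. By
Lemma~\ref{lem-unfold} we may take $P=\Fr(T_1)$.

Suppose that $\rho(P)\geq\omega^N$, and let $0\leq n\leq N$. By
Proposition~\ref{prop-values}, there is a word $u$ with
$\rho(u^{-1}P)=\omega^n$. This quotient is nonempty, so it is the frontier of
a subtree of $T_1$. By Lemma~\ref{lem-unfold} and
Proposition~\ref{prop-basic}, some basic ordering $B$ has
$\rho(B)=\omega^n$. Thus $\rho$ takes $N+1$ different values on at most $N$
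orderings, which is impossible.

Hence $\rho(P)<\omega^N$. As $\omega^N$ is a limit ordinal,
$r(P)\leq\rho(P)+1<\omega^N$. \eop

\begin{cor}[\cite{BEord}]
An ordinal is algebraic iff it is less than $\ooo$.
\end{cor}

{\sl Proof.\/} A well-ordering in $V_\beta$ has type at most $\omega^\beta$.
This is clear for $\beta=0$. For $\beta>0$, such an ordering is by induction
an $\omega$-sum of ordinals below $\omega^\beta$, and all its finite partial
sums stay below $\omega^\beta$. So by Theorem~\ref{thm-main}, algebraic
ordinals are less than $\ooo$.

For the converse we use geometric sums, as in \cite{BE}. Consider the
equations
$$G_0(x)=x+G_0(x),\qquad G_{n+1}(x)=x+G_{n+1}(G_n(x)).$$
For an ordinal $\gamma$ they give $G_0(\gamma)=\gamma\cdot\omega$ and
$G_{n+1}(\gamma)=\gamma+G_n(\gamma)+G_n(G_n(\gamma))+\cdots$, so that
$G_n(\gamma)=\gamma\cdot\omega^{\omega^n}$ by induction. Applying composites
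of the $G_n$ to $\boo$, we obtain every $\omega^\beta$ with
$\beta<\omega^\omega$. By the Cantor normal form, every nonzero ordinal below
$\ooo$ is a finite sum of these, and it requires only finitely many of the
equations. The scheme $F_1=F_1$ defines $0$. \eop

\section{Scattered Grammars}
\label{sec-grammars}

On the way to Theorem~\ref{thm-main}, Bloom and \'Esik bound the rank of the
language of a nonterminal in terms of its height. We have not needed that
bound, but it too follows from Proposition~\ref{prop-values}, without
primitive words. The role of Corollary~\ref{cor-indec} is taken by estimates
for union and concatenation. Lemma~\ref{lem-slender} and parts (a) and (c) of
Lemma~\ref{lem-operations} are in substance those of \cite{EI}; for (a) see
also \cite{KRS}. We include proofs.

A language is \textbf{slender} if the number of its words of length $n$ is
bounded independently of $n$.

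\begin{lem}
\label{lem-slender}
For $\alpha>0$, we have $\rho(L)\leq\alpha$ iff $H_\alpha(L)$ is slender.
\end{lem}

{\sl Proof.\/} If $\rho(L)\leq\alpha$, then $L$ is a sum of finitely many
pieces, say $k$, each an $\omega$-sum or $\omega^*$-sum of blocks with
$\rho<\alpha$. An interval with $\rho\geq\alpha$ meets infinitely many blocks
of some piece, and so contains all but finitely many blocks of that piece.
Two disjoint intervals cannot do this for the same piece. Hence there are at
most $k$ heavy words of each length.

Conversely, let $H_\alpha(L)$ be slender. Since $u^{-1}L$ is the sum of at
most one point, $(u0)^{-1}L$ and $(u1)^{-1}L$, every heavy word has a heavy
one-letter extension. The number of heavy words of a given length is thus
nondecreasing, and so it is constant from some length $n$ on. If $|u|=n$, the
heavy extensions of $u$ are then pairwise comparable, and
$\rho(u^{-1}L)\leq\alpha$ by Lemma~\ref{lem-path}. Finally, $L$ is a finite
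sum of these quotients and of single points. \eop

\begin{lem}
\label{lem-operations}
Let $K,L\subseteq\zos$, and let $\alpha,\beta$ be ordinals.
\begin{itemize}
\item[(a)] If $\rho(K),\rho(L)\leq\alpha$, then $\rho(K\cup L)\leq\alpha$.
\item[(b)] If $K,L\neq\emptyset$ and $\rho(KL)\leq\alpha$, then
$\rho(K),\rho(L)\leq\alpha$.
\item[(c)] If $\rho(K)\leq\alpha$ and $\rho(L)\leq\beta$, then
$\rho(KL)\leq\beta+\alpha$.
\end{itemize}
\end{lem}

{\sl Proof.\/} We prove the parts in turn, each by induction on $\alpha$. For
$\alpha=0$, (a) and (b) concern finite languages, and (c) follows from (a).
For $\alpha>0$, it suffices by Lemma~\ref{lem-slender} to establish the
inclusions below.

(a) Since $u^{-1}(K\cup L)=u^{-1}K\cup u^{-1}L$, the induction hypothesis
gives $H_\alpha(K\cup L)\subseteq H_\alpha(K)\cup H_\alpha(L)$.

(b) The ordering $L$ embeds in $KL$. As for $K$, we have
$(u^{-1}K)L\subseteq u^{-1}(KL)$, so the induction hypothesis gives
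$H_\alpha(K)\subseteq H_\alpha(KL)$.

(c) The language $u^{-1}(KL)$ is the union of $(u^{-1}K)L$ and finitely many
quotients of $L$. If $\rho(u^{-1}K)=\gamma<\alpha$, then (a) and the
induction hypothesis give $\rho(u^{-1}(KL))\leq\beta+\gamma<\beta+\alpha$.
Thus $H_{\beta+\alpha}(KL)\subseteq H_\alpha(K)$. \eop

Let $G$ be a context-free grammar over $\{0,1\}$ with no useless
nonterminals, no $\epsilon$-productions and no left recursion. Write $\L(p)$
for the language generated from a word $p$ of terminals and nonterminals.
Put $Y\preceq X$ if $X\Rightarrow^*pYq$ for some $p,q$. The \textbf{height} of
$X$ is the number of equivalence classes of this preorder strictly below the
class of $X$.

\begin{thm}
\label{thm-grammar}
If $G$ generates a scattered language and $X$ has height $h$, then
$\rho(\L(X))\leq\omega^h$. In particular, $r(\L(X))\leq\omega^h+1$.
\end{thm}

{\sl Proof.\/} By Lemma~\ref{lem-operations}(b), $Y\preceq X$ implies
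$\rho(\L(Y))\leq\rho(\L(X))$. In particular, every $\L(X)$ is scattered.
Let $X$ be a counterexample of least height $h$. By
Proposition~\ref{prop-values}, $\rho(u^{-1}\L(X))=\omega^h$ for some $u$.

Stop each leftmost derivation from $X$ as soon as it reaches a word of the
form $up$. If $G$ has $d$ nonterminals, any $d$ consecutive leftmost steps
lengthen the terminal prefix, because there are no $\epsilon$-productions and
no left recursion. So only finitely many words $p$ arise, and $u^{-1}\L(X)$
is the union of their languages. By Lemma~\ref{lem-operations}(a), one of
them has $\rho(\L(p))=\omega^h$.

By (b), every letter $Y$ of this $p$ has $\rho(\L(Y))\leq\omega^h$. By (c),
equality holds for some $Y$, necessarily a nonterminal. Now $Y\preceq X$,
while $X\not\preceq Y$ because $\rho(\L(X))>\omega^h$. Thus $Y$ has height
$h'<h$ and $\rho(\L(Y))>\omega^{h'}$, contrary to the choice of $X$. \eop

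\begin{remark}
{\rm The height bound in \cite{BE} is stated for grammars without useless
nonterminals, $\epsilon$-productions or chain productions, in which no word of
any $\L(X)$ is a proper prefix of another. Left recursion would put words $w$
and $wv$, with $v$ nonempty, into some $\L(X)$, so Theorem~\ref{thm-grammar}
covers these grammars. It also gives the theorem of \cite{EI} that every
scattered context-free language has rank less than $\omega^\omega$: encode the
letters in order by binary words of equal length, discard the empty word, and
take a reduced grammar in Greibach normal form.}
\end{remark}

\begin{remark}
{\rm By Lemma~\ref{lem-operations}(a), in the proof of
Theorem~\ref{thm-main} it is enough to count the sets of all leaves of $T_i$
with one given label. The exponent $N$ may therefore be lowered to
$\sum_i(k_i+1)$.}
\end{remark}

\section{Conclusion and a Problem}
\label{sec-conclusion}

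The proof of Theorem~\ref{thm-main} uses a single property of an algebraic
tree: all of its subtrees are obtained from finitely many trees by finitely
many substitutions. At higher levels, terms also take functions as arguments,
and the induction in Proposition~\ref{prop-basic} does not apply as it stands.

\medskip
\textbf{Problem.} Can the bounds of Braud and Carayol \cite{BC} for the higher
levels of the pushdown hierarchy be proved by a similar count?

\end{document}
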